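\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\iHom}{\underline{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}

\begin{document}

\title[The Chevalley property in characteristic $2$]{A short proof of the Etingof--Gelaki theorem on symmetric tensor categories in characteristic $2$}
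\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etingof and Gelaki showed that in characteristic $2$, a finite symmetric tensor category with the Chevalley property has a fiber functor to $\cD=\Ver_4^+$, and so is the representation category of a unique finite group scheme in $\cD$. We give a short proof. Like the original one, it starts from Ostrik's theorem on fusion categories. The remaining work is done with objects of length two, and needs neither quasi-Hopf algebras nor cohomology beyond $\Ext^1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the classification, due to Etingof and Gelaki \cite{eg}, of finite symmetric tensor categories with the Chevalley property over an algebraically closed field $k$ of characteristic $2$. The Chevalley property means that tensor products of simple objects are semisimple.

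The answer involves the category $\cD$ of \cite{v}, now also called $\Ver_4^+$. Its objects are the finite dimensional $k[\dd]/(\dd^2)$-modules, $\dd$ acts on a tensor product as $\dd\ot 1+1\ot \dd$, and the braiding is
\begin{equation}\label{braiding}
x\ot y\mapsto y\ot x+\dd y\ot \dd x.
\end{equation}
As usual in Tannakian theory, a group scheme $G$ in $\cD$ is understood to come with a homomorphism from the fundamental group $\pi_1(\cD)$, such that conjugation gives the canonical action of $\pi_1(\cD)$ on $\mathcal{O}(G)$. Then $\Rep_{\cD}(G)$ denotes the category of representations of $G$ in $\cD$ which restrict to the canonical action of $\pi_1(\cD)$.

\begin{theorem}\cite[Theorem 1.1]{eg}\label{main}
Every finite symmetric tensor category $\cC$ over $k$ with the Chevalley property has a symmetric fiber functor to $\cD$. Consequently $\cC\cong\Rep_{\cD}(G)$, as symmetric tensor categories, for a finite group scheme $G$ in $\cD$ which is unique up to isomorphism.
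\end{theorem}

The proof in \cite{eg} uses Ostrik's theorem on fusion categories \cite{o} to realize $\cC$ by a triangular quasi-Hopf algebra. It then normalizes the $R$-matrix and the associator by pseudotwists, degree by degree along the radical filtration. This takes the Hochschild cohomology of the function algebra of a finite group scheme in degrees $2$, $3$ and $4$, a second order obstruction, and degree estimates to keep each normalization from undoing the other.

We also start from Ostrik's theorem, which reduces the problem to categories whose only simple object is $\one$. Take a smallest such category $\cU$ receiving tensor functors from both $\cC$ and $\cD$. The braiding defines a semilinear functional $q$ on $\Ext^1_{\cU}(\one,\one)$, and we make two observations.
\begin{enumerate}
\item If $q$ is not injective, then some nonsplit extension of $\one$ by $\one$ is a commutative algebra. Its modules form a category half the size of $\cU$, which is impossible.
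\item If $q$ is injective, then the projective generator of $\cD$ remains projective in $\cU$, and $\cD\to\cU$ is an equivalence.
\end{enumerate}
So $\cC\to\cU\cong\cD$ is the required functor.

\begin{remark}
A short argument based on \cite{c} appears in \cite[Remark 2.17]{eg}, but it covers only the case where $\cC$ is Tannakian. The same is true of the theorems on Frobenius exact categories in \cite{eo,ceo1}, and the results of \cite[Section 9]{eo} in characteristic $2$ rely on \cite{eg}. Recently Coulembier and Flake \cite{cf} (see also \cite{oai}) proved that every finite symmetric tensor category in characteristic $p$ fibers over some $\Ver_{p^n}$, as conjectured in \cite{beo}. Their proof of this far more general theorem rests on higher Frobenius functors and on a decomposition theorem for tensor products with Steinberg modules over elementary abelian $p$-groups. We use none of these theorems.
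\end{remark}

\begin{remark}
Several of our tools are known. The Frobenius functor, which defines $q$, originates in \cite{o} and was extended to nonsemisimple categories in \cite{c,eo}. Its periodic exact sequence is taken from \cite{eo}. Splitting an extension by passing to modules over a commutative algebra is Deligne's method \cite{d}, developed in positive characteristic in \cite{c}. Passing to a smallest target category is the idea behind incompressible categories \cite{be,ceo2}. What we add is the pair of observations above (Propositions \ref{algebra} and \ref{recognize}), and the device of putting $\cD$ into the target in advance, so that no associator ever has to be identified.
\end{remark}

The fiber functor is constructed in Sections \ref{sred}--\ref{send}, and $G$ is treated in Section \ref{sgroup}. In Section \ref{sstrong} we recover the quasi-Hopf form of the theorem and weaken its hypothesis.

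\section{The proof of Theorem \ref{main}}

From now on, a \emph{tensor category} is a finite symmetric tensor category over $k$, and a \emph{tensor functor} is an exact $k$-linear symmetric monoidal functor. Such functors are faithful. Our reference for basic facts is \cite{egno}. We write $\ell(X)$ for the length of an object, $\rk(f)$ for the length of the image of a morphism, and $c_X$ for the braiding of $X\ot X$. A tensor category is \emph{unipotent} if $\one$ is its only simple object up to isomorphism.

The one substantial result we quote is the case $p=2$ of \cite[Theorem 1.5]{o}: \emph{every semisimple tensor category is equivalent to $\Rep(K)$ for a finite group scheme $K$ over $k$.} It will reduce the existence of the fiber functor to the following statement.

\begin{theorem}\label{unip}
Every unipotent tensor category has a tensor functor to $\cD$.
\end{theorem}

\subsection{Reduction to unipotent categories}\label{sred}
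For a commutative algebra $A$ in a tensor category $\cC$, let $\cC_A$ be the category of $A$-modules in $\cC$. It is abelian and closed symmetric monoidal, with product $\ot_A$, unit $A$ and internal Hom $\iHom_A$. The functor $A\ot-:\cC\to\cC_A$ is exact and symmetric monoidal. It preserves projectives, since it is left adjoint to the exact forgetful functor. In particular, $\cC_A$ has enough projectives.

The next lemma is an easy special case of the exactness of simple algebras \cite{csz}, and we prove it directly.

\begin{lemma}\label{modules}
If $A$ is the only simple $A$-module up to isomorphism, then $\cC_A$ is a unipotent tensor category.
\end{lemma}

\begin{proof}
By Schur's lemma $\End_A(A)=k$, so only rigidity needs proof. Fix a projective object $P\ne 0$ of $\cC$. For $M\in\cC_A$, the module $M\ot P$ is an iterated extension of copies of $A\ot P$, hence is projective. So $-\ot P$ splits every short exact sequence in $\cC_A$. We have
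$$
(M\ot P)\ot_AN\cong (M\ot_AN)\ot P,\qquad \iHom_A(M\ot P,N)\cong\iHom_A(M,N)\ot P^*,
$$
and tensoring with a nonzero object of $\cC$ reflects exactness. Therefore $-\ot_AN$ and $\iHom_A(-,N)$ are exact for all $N\in\cC_A$. Thus both sides of the canonical morphism
$$
\iHom_A(M,A)\ot_AN\to\iHom_A(M,N)
$$
are exact in $M$. It is an isomorphism for $M=A$, hence for all $M$ by induction on the length. This says that every $M$ is dualizable.
\end{proof}

Suppose that $\cC$ has the Chevalley property. Its semisimple objects form a tensor subcategory $\cE$, and $\cE\cong\Rep(K)$ by Ostrik's theorem. Let $A=\mathcal{O}(K)\in\cE$, with $K$ acting by translations. The fundamental theorem of Hopf modules gives $\cE_A\cong\Vect$, with $A$ corresponding to $k$. A simple $A$-module $M$ in $\cC$ contains a simple object $L$ of $\cC$, so it is a quotient of $A\ot L$. Hence $M$ lies in $\cE$, and $M\cong A$. By Lemma \ref{modules}, $\cC\to\cC_A$ is a tensor functor to a unipotent tensor category. So the first assertion of Theorem \ref{main} follows from Theorem \ref{unip}.

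\subsection{The Frobenius functor}
For an object $X$ of a tensor category, put $s_X:=\id+c_X$. Then $s_X^2=0$, and we set
$$
\Gamma^2X:=\Ker(s_X),\qquad S^2X:={\rm Coker}(s_X),\qquad \Fr(X):=\Ker(s_X)/{\rm Im}(s_X).
$$
Thus $\Fr(X)$ is the image of $\Gamma^2X\to S^2X$, and $\Fr(\one)=\one$. A morphism $f$ acts on all three objects through $f\ot f$. The following properties are known from \cite{eo}, where (3) is part of the statement that $\Fr$ is symmetric monoidal. We include the proofs.

\begin{lemma}\label{frob}
\begin{enumerate}
\item We have $\Fr(f+g)=\Fr(f)+\Fr(g)$, and $\Fr(af)=a^2\Fr(f)$ for $a\in k$.
\item A short exact sequence $0\to X\to Y\to Z\to 0$ gives an exact sequence
$$
\Fr(Z)\xrightarrow{\partial}\Fr(X)\to\Fr(Y)\to\Fr(Z)\xrightarrow{\partial}\Fr(X),
$$
and $\partial$ is natural with respect to morphisms of short exact sequences.
\item We have $\rk(s_{\Fr(X)})\le\rk(\Fr(s_X))$.
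\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f,g:X\to Y$, the cross term $f\ot g+g\ot f$ agrees with $s_Y\circ(f\ot g)$ on $\Gamma^2X$, so it induces zero. The second formula is clear.

(2) Let $N$ be the kernel of $Y\ot Y\to Z\ot Z$, with the differential $s_Y$. The quotient $N/(X\ot X)=(X\ot Z)\oplus(Z\ot X)$ is acyclic, because $c_Y$ interchanges the two summands. So the homology of $N$ is $\Fr(X)$. Now take the homology sequence of $0\to N\to Y\ot Y\to Z\ot Z\to 0$.

(3) The transposition of the two middle factors of $X^{\ot 4}$ conjugates $c_X\ot c_X$ and $c_{X\ot X}$ into each other. Hence it induces morphisms
$$
\Gamma^2X\ot\Gamma^2X\to\Fr(X\ot X)\to S^2X\ot S^2X,
$$
and these intertwine the braidings of the outer terms with $\Fr(c_X)$. Their composite is the canonical map, whose image is $\Fr(X)\ot\Fr(X)$. So $s_{\Fr(X)}$ is the endomorphism induced by $\id+\Fr(c_X)=\Fr(s_X)$ on a subquotient of $\Fr(X\ot X)$.
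\end{proof}

\subsection{Extensions of $\one$ by $\one$}
Let $\cU$ be a unipotent tensor category, and let $V:=\Ext^1_{\cU}(\one,\one)$, a finite dimensional vector space. Represent $\xi\in V$ by an extension
$$
0\to\one\xrightarrow{u}E\xrightarrow{v}\one\to 0,\qquad E=E_\xi,
$$
and let $q(\xi)\in\End(\one)=k$ be its connecting morphism $\partial$. Since $\ell(E\ot E)=4$, we have $\ell(\Fr(E))=4-2\,\rk(s_E)$. So Lemma \ref{frob}(2) leaves two possibilities.
\begin{itemize}
\item If $q(\xi)\ne 0$, then $\Fr(E)=0$ and $\rk(s_E)=2$.
\item If $q(\xi)=0$, then $\Fr(u)$ and $\Fr(v)$ make $\Fr(E)$ an extension of $\one$ by $\one$, and $\rk(s_E)=1$. We denote the class of this extension by $F(\xi)\in V$.
\end{itemize}
Put $V_0:=q^{-1}(0)$. We call an additive map $f$ \emph{semilinear} if $f(a\xi)=a^2f(\xi)$ for all $a\in k$.

\begin{lemma}\label{semilinear}
The maps $q:V\to k$ and $F:V_0\to V$ are semilinear, and $F(V_0)\subset V_0$.
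\end{lemma}

\begin{proof}
Given $\xi,\eta\in V$, let $W$ be the extension of $\one\oplus\one$ by $\one$ with class $(\xi,\eta)$. Its pullback along $(a,b):\one\to\one\oplus\one$ is $E_{a\xi+b\eta}$, and $\Fr(a,b)=(a^2,b^2)$. So naturality of $\partial$ gives $q(a\xi+b\eta)=a^2q(\xi)+b^2q(\eta)$. If $\xi,\eta\in V_0$, then $\partial=0$ for $W$. In this case $\Fr(W)$ is an extension of $\one\oplus\one$ by $\one$, and its pullback along $(a^2,b^2)$ is $\Fr(E_{a\xi+b\eta})$. Hence $F(a\xi+b\eta)=a^2F(\xi)+b^2F(\eta)$.

If $\xi\in V_0$, then $s_E$ has rank $1$, so it factors through $\one$. Then $\Fr(s_E)$ factors through $\Fr(\one)=\one$, so $\rk(s_{\Fr(E)})\le 1$ by Lemma \ref{frob}(3). This means that $q(F(\xi))=0$.
\end{proof}

\subsubsection{The case $V_0\ne 0$.}
Here we construct an analog of the function algebra of $\mathbb{Z}/2\mathbb{Z}$ or of $\alpha_2$.

\begin{proposition}\label{algebra}
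If $V_0\ne 0$, then for some $\xi\ne 0$ the object $E_\xi$ has the structure of a commutative associative algebra with unit $u$.
\end{proposition}

\begin{proof}
As $k$ is algebraically closed, the semilinear operator $F$ on $V_0$ has an eigenvector.\footnote{Here is the classical argument. Take $\eta\ne 0$ in $V_0$ and the first relation of the form $F^n\eta=\sum_{i<n}a_iF^i\eta$. If all $a_i$ vanish, then $F$ kills $F^{n-1}\eta\ne 0$. Otherwise define polynomials by $b_{-1}=0$ and $b_i=b_{i-1}^2+a_it^2$. Since $b_{n-1}$ is nonzero and divisible by $t^2$, there is $t_0\in k^\times$ with $b_{n-1}(t_0)=t_0$. Then $F$ fixes $\sum_{i<n}b_i(t_0)F^i\eta\ne 0$.} So let $0\ne\xi\in V_0$ satisfy $F(\xi)=\lambda\xi$ with $\lambda\in k$, and put $E=E_\xi$. The extension $\Fr(E)$ is then the pullback of $E$ along $\lambda:\one\to\one$. In particular, there is a morphism
$$
\psi:\Fr(E)\to E\quad\text{with}\quad\psi\circ\Fr(u)=u.
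$$

Let $j:E\to S^2E$ be induced by $u\ot\id$. Its cokernel is $S^2v:S^2E\to\one$, and $\ell(S^2E)=4-\rk(s_E)=3$, so $j$ is injective. The restriction of $S^2v$ to $\Fr(E)\subset S^2E$ is $\Fr(v)$. It is surjective, and its kernel is the image of $\Fr(u)=ju$. Therefore
$$
S^2E=j(E)+\Fr(E),\qquad j(E)\cap\Fr(E)=ju(\one).
$$
The morphisms $j^{-1}:j(E)\to E$ and $\psi$ agree on the intersection, so they glue to a morphism $S^2E\to E$. This is a commutative multiplication $m:E\ot E\to E$ with unit $u$.

Associativity is automatic. Let $\mu:=m\circ(m\ot\id)$, and let $\sigma$ be the cyclic permutation of $E^{\ot 3}$ which moves the first factor to the end. By commutativity $m\circ(\id\ot m)=\mu\sigma$, so we must show that $\alpha:=\mu(1+\sigma)$ is zero. Since $u$ is a unit, $\alpha$ vanishes when any of the three factors is restricted to $u(\one)$. So $\alpha$ factors through $v^{\ot 3}:E^{\ot 3}\to\one$, and hence $\alpha\sigma=\alpha$. In characteristic $2$ this gives
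$$
\alpha=\alpha(1+\sigma+\sigma^2)=\mu(1+\sigma^3)=0.
$$
\end{proof}

\subsubsection{The case $V_0=0$.}
Here we compare $\cU$ with $\cD$.

\begin{proposition}\label{recognize}
If $V_0=0$, then every tensor functor $T:\cD\to\cU$ is an equivalence.
\end{proposition}

\begin{proof}
The regular module $Q=k[\dd]/(\dd^2)$ is a projective generator of $\cD$ and an extension of $\one$ by $\one$. By (\ref{braiding}), the image of $s_Q$ is spanned by $\dd\ot\dd$ and $1\ot\dd+\dd\ot 1$. So $E:=T(Q)$ is an extension of $\one$ by $\one$ with $\rk(s_E)=2$. Thus $\Fr(E)=0$, and the class $\xi$ of $E$ is nonzero. Since $q:V\to k$ is semilinear and injective, $V=k\xi$.

In the exact sequence
$$
\Hom(\one,\one)\xrightarrow{\xi}V\xrightarrow{v^*}\Ext^1(E,\one)\xrightarrow{u^*}V
$$
the first map is therefore surjective, so $u^*$ is injective. On the other hand, let $\theta\in\Ext^1(E,\one)$. By naturality of $\partial$, the scalar $q(u^*\theta)$ is the composite
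$$
\Fr(\one)\xrightarrow{\Fr(u)}\Fr(E)\xrightarrow{\partial_\theta}\Fr(\one),
$$
which vanishes because $\Fr(E)=0$. Hence $u^*\theta=0$, and so $\theta=0$.

Thus $\Ext^1(E,\one)=0$. As $\one$ is the only simple object, $E$ is a projective generator of $\cU$. Since $E$ is nonsplit, $\dim\End(E)\le 2\dim\Hom(E,\one)=2$. So the injective map $T:\End(Q)\to\End(E)$ is bijective. An exact functor between finite abelian categories which takes a projective generator to a projective generator, and identifies their endomorphism algebras, is an equivalence.
\end{proof}

\subsection{The proof of Theorem \ref{unip}}\label{send}
Let $\cC$ be unipotent. Consider the unipotent tensor categories $\cU$ which receive tensor functors from both $\cC$ and $\cD$. The Deligne product $\cC\boxtimes\cD$ is one of them. Choose such a $\cU$ for which the projective cover $P$ of $\one$ has the least possible length.

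Suppose that $V_0\ne 0$ for $\cU$, and let $A=E_\xi$ be the algebra of Proposition \ref{algebra}. Since $\xi\ne 0$, the only nonzero proper subobject of $A$ is $u(\one)$, which generates $A$ as a module. So $A$ is a simple $A$-module. Every simple $A$-module contains $\one$, hence is a quotient of $A$. By Lemma \ref{modules}, $\cU_A$ is a unipotent tensor category, and it receives tensor functors from $\cC$ and $\cD$ through $\cU$.

The projective module $A\ot P$ has length $\ell(P)$ in $\cU_A$, and
$$
\dim\Hom_A(A\ot P,A)=\dim\Hom(P,A)=2.
$$
So $A\ot P$ is the sum of two copies of the projective cover of the unit of $\cU_A$. That cover has length $\ell(P)/2$, contrary to the choice of $\cU$.

Hence $V_0=0$. By Proposition \ref{recognize}, $\cD\to\cU$ is an equivalence, and we obtain a tensor functor $\cC\to\cU\cong\cD$. \qed

\subsection{The group scheme $G$}\label{sgroup}
The rest is standard. By Tannakian reconstruction (\cite[Theorem 8.17]{d}, \cite[Section 4]{ceo2}), a tensor functor $\omega:\cC\to\cD$ induces an equivalence $\cC\cong\Rep_{\cD}(G)$ with $G=\underline{\rm Aut}^{\ot}(\omega)$. Conversely, every $G$ is recovered in this way from the forgetful functor of $\Rep_{\cD}(G)$. The algebra $\mathcal{O}(G)$ is a quotient of $\omega(P)^*\ot\omega(P)$ for a projective generator $P$ of $\cC$, so $G$ is finite.

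The uniqueness of $G$ thus follows from the next lemma. It is proved for all $\Ver_{2^n}$ in \cite{ceo2}. For $\cD$, one only needs Deligne's argument and an observation on commutative algebras from \cite{v}.

\begin{lemma}
Any two tensor functors $\omega_1,\omega_2:\cC\to\cD$ are isomorphic.
\end{lemma}

\begin{proof}
The coend $B=\int^{X}\omega_2(X)^*\ot\omega_1(X)$ is a quotient of $\omega_2(P)^*\ot\omega_1(P)$. It is a commutative algebra in $\cD$, and algebra morphisms $B\to\one$ correspond to isomorphisms of tensor functors $\omega_1\to\omega_2$ \cite[Sections 6 and 8]{d}. The vector space $B^*$ consists of the natural transformations between the underlying linear functors $\cC\to\Vect$. These two functors are exact and faithful, so they are represented by projective generators. There is a nonzero morphism between any two projective generators, so $B\ne 0$.

By (\ref{braiding}), $ab=ba+(\dd b)(\dd a)$ for $a,b\in B$. It follows that each $\dd a$ is central and has square zero. So the ideal $I$ generated by $\dd B$ is nilpotent. Then $B/I$ is a nonzero finite dimensional commutative $k$-algebra on which $\dd$ acts by zero, and it has a homomorphism to $k$.
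\end{proof}

This finishes the proof of Theorem \ref{main}. \qed

\subsection{The quasi-Hopf form and a strengthening of Theorem \ref{main}}\label{sstrong}
The statement from which Theorem \ref{main} is derived in \cite{eg} now becomes a consequence of it.

\begin{corollary}\cite[Theorem 2.1]{eg}
For every finite dimensional triangular quasi-Hopf algebra $(H,R,\Phi)$ over $k$ with the Chevalley property, there is a pseudotwist $J$ such that $\Phi^J=1$ and $R^J=1\ot 1+\dd\ot\dd$, where $\dd\in H^J$ is primitive and $\dd^2=0$.
\end{corollary}

\begin{proof}
Take a tensor functor $\omega:\Rep(H)\to\cD$. Both $\dim_k\omega(X)$ and $\dim_kX$ equal the Frobenius--Perron dimension of $X$. So, as linear functors to $\Vect$, the functor $\omega$ and the forgetful functor are represented by isomorphic projective objects, and we may identify them. The monoidal structure of $\omega$ is then a pseudotwist $J$ with $\Phi^J=1$. The operator $\dd$ on $\omega(X)$ is natural in $X$, so it is an element of $H$ of square zero. It is primitive in $H^J$ because $\omega$ is monoidal, and $R^J=1\ot 1+\dd\ot\dd$ because $\omega$ is symmetric.
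\end{proof}

The Chevalley property entered only at the end of Section \ref{sred}, and less is needed there. When $\cE$ is Tannakian, the following is \cite[Theorem 2.21(2)]{eg}.

\begin{theorem}
Let $\cE\subset\cC$ be a tensor subcategory containing all simple objects of $\cC$. If $\cE$ has a tensor functor to $\cD$, then $\cC$ has one too.
\end{theorem}

\begin{proof}
Replacing the pair by $\cE\boxtimes\cD\subset\cC\boxtimes\cD$, we may assume that $\cE\to\cD$ is surjective. A surjective tensor functor out of a finite tensor category is extension of scalars to a commutative algebra \cite[Section 6.3]{ceo2}. So $\cE_A\cong\cD$ for some commutative algebra $A\in\cE$, and $A$ is the only simple $A$-module in $\cE$. As in Section \ref{sred}, every simple $A$-module in $\cC$ lies in $\cE$. Now apply Lemma \ref{modules} and Theorem \ref{unip}.
\end{proof}

\end{document}
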